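\documentclass[a4paper,12pt]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{claim}[lem]{\indent Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Equating $k$ degrees of graphs with polynomially many deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the number $C(k)$ of vertex deletions needed to force $k$ equal degrees in a graph satisfies $\Omega(k^2/\log k)\le C(k)\le k^{O(1)}$. This closes the exponential gap left by Caro, Shapira and Yuster [Electron. J. Combin. 21 (2014) P1.24]. We also show that every graph on $n$ vertices has an induced subgraph in which $n^{\Omega(1)}$ vertices have equal degree.
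\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. The \emph{repetition number} $\rep(G)$ is the largest number of vertices of $G$ sharing one degree. By the pigeonhole principle it is at least two once $G$ has two vertices, and it need not be larger however many vertices $G$ has. See \cite{BS,CW} for earlier work on this parameter.

Caro, Shapira and Yuster \cite{CSY} discovered that a bounded number of vertex deletions raises the repetition number to any prescribed value. Define $C(k)$ as the least integer $C$ for which every graph, of any order $n$, has an induced subgraph $H$ with $|V(H)|\ge n-C$ and $\rep(H)\ge\min\{k,n-C\}$. They proved that $\Omega(k\log k)\le C(k)\le(8k)^k$ and raised two questions. One was the value of $C(3)$. Following work of Kogan and of Sun, Hou and Zeng (see \cite{LZ}), Liu and Zeng \cite{LZ} showed that $C(3)=3$. The other concerns the growth of $C(k)$.

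\begin{prob}[Caro, Shapira and Yuster \cite{CSY}]\label{Prob}
Close the exponential gap between the upper and lower bounds on $C(k)$.
\end{prob}

Later, Caro and Yuster \cite{CY20} studied the least integer $g(k)$ such that every graph with more than $g(k)$ vertices has an induced subgraph $H$ with $\rep(H)\ge k$. This relaxes the problem of Erd\H os, Fajtlowicz and Staton on regular induced subgraphs. They proved that $g(k)=\Omega(k^{3/2}/\sqrt{\log k})$, and the same bound follows for $C(k)$ since $g(k)<C(k)+k$. Their upper bound on $g(k)$ is the diagonal Ramsey number, and we know of no published subexponential bound for either function. In this paper, we answer Problem \ref{Prob} by showing that both functions grow polynomially.

\begin{thm}\label{Main}
There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large $k$,
\[
c_1\frac{k^2}{\log k}\le C(k)\le k^{c_2}.
\]
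\end{thm}

\begin{thm}\label{Induced}
We have $g(k)\le k^{O(1)}$. Equivalently, there is an absolute constant $\varepsilon>0$ such that every graph on $n$ vertices has an induced subgraph $H$ with $\rep(H)\ge n^{\varepsilon}$.
\end{thm}

As in \cite{CSY}, we start from vertices of nearly equal degree and regard the other vertices as $0/1$ vectors indexed by them. The argument of \cite{CSY} then loses exponentially twice, in Ramsey's theorem and in a zero-sum theorem over $\mathbb Z^{k-1}$. We instead distinguish cases by rank. If the rank is small, we make the degrees divisible by a prime. If it is robustly large, we find many vertices whose degrees can be adjusted independently, up to rounding and a common shift, at polynomial cost. This last statement, Lemma \ref{Key}, is the main part of the proof. Its difficulty is that the vectors may be used only with nonnegative coefficients.

\medskip
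\noindent\textbf{Notation}. For a vertex $u$, we write $N(u)$ and $N[u]$ for its open and closed neighborhoods, and $d_S(u)=|N(u)\cap S|$. Put $[n]=\{1,\ldots,n\}$ and $t_+=\max\{t,0\}$. The all-ones vector is $\one$, and $e_u$ is a standard basis vector. For a vector $x$ and a set $Z$ of coordinates, let $x(Z)=\sum_{w\in Z}x_w$. The \emph{Hamming distance} of two real vectors is the number of coordinates in which they differ.

\section{Flexible sets and related lemmas}
In this section $A$ is a $0/1$ matrix with row set $U$ and column set $W$. Its columns are $a_w\in\R^U$ and its rows are $a^u\in\R^W$. A column \emph{splits} $X\subseteq U$ if it is not constant on $X$. Call $A$ \emph{$L$-robust} if both of the following hold:
\begin{itemize}
\item[(R1)] for all distinct $u,v\in U$, at least $L$ columns have $a_w(u)=1$ and $a_w(v)=0$;
\item[(R2)] for every nonzero $\xi\in\R^U$, at least $L$ columns have $\ip{\xi}{a_w}\ne0$.
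\end{itemize}
Fix an integer $Q\ge1$. A \emph{weighting} is a vector $x\in[0,1/Q]^W$ with $x(W)\le1$. The weightings form a convex set, which contains the uniform distribution on any set of at least $Q$ columns. Put $\rho_x(u,v)=\sum_wx_w|a_w(u)-a_w(v)|$.

A \emph{test vector} on $S\subseteq U$ is a vector $\xi$ supported on $S$ with $\xi(S)=0$ and $\|\xi\|_1=1$. For $|S|\ge2$, the \emph{reach} of $x$ on $S$ is
\[
\kappa_x(S)=\min\Big\{\sum_wx_w\ip{\xi}{a_w}_+:\ \xi\text{ is a test vector on }S\Big\}.
\]
For an integer $s\ge2$, call a nonempty set $X\subseteq U$ \emph{$(s,e)$-flexible} if there is a weighting $x$ such that every $X'\subseteq X$ with $|X\setminus X'|\le s^{-e}|X|$ contains an $s$-set $S$ with $\kappa_x(S)\ge s^{-e}$. This property is preserved when $e$ increases. Moreover,
\begin{equation}\label{inherit}
\text{if $Y\subseteq X$ is $(s,e)$-flexible and $|Y|\ge s^{-e'}|X|$, then $X$ is $(s,e+e')$-flexible.}
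\end{equation}

We begin with three standard tools.

\begin{lem}[Olson \cite{Ols}]\label{Olson}
Let $p$ be a prime. From an integer matrix of real rank at most $d$, one can delete at most $d(p-1)$ columns so that all row sums become divisible by $p$.
\end{lem}
\begin{proof}[\bf Proof]
Olson's theorem says that any $d(p-1)+1$ vectors in $\mathbb F_p^d$ have a nonempty subsequence with sum zero. The rank modulo $p$ is at most $d$, so it suffices to keep a maximal set of columns with sum zero modulo $p$.
\end{proof}

The next lemma explains the role of the reach. It uses the rounding of a basic solution, familiar from discrepancy theory \cite{BF}.

\begin{lem}\label{Round}
Let $x$ be a weighting, let $S\subseteq U$ have size $s\ge2$, and let $f\in\mathbb Z^S$ satisfy $\max f-\min f\le Q\kappa_x(S)$. Then there is $Z\subseteq W$ with $|Z|\le Q+s$ such that $f-\sum_{w\in Z}a_w$ takes some value at least $\sqrt s/4$ times on $S$.
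\end{lem}
\begin{proof}[\bf Proof]
The closed convex set $\{(Az)|_S+\lambda\one:0\le z\le Qx,\ \lambda\in\R\}$ contains $f$. Otherwise separation gives a test vector $\xi$ with $\ip{\xi}{f}>Q\sum_wx_w\ip{\xi}{a_w}_+\ge\max f-\min f$, which is impossible. Thus, for some $\lambda$, the polytope $\{z\in[0,1]^W:(Az)|_S=f-\lambda\one\}$ has a vertex $z$ with $z(W)\le Q$. At most $s$ coordinates of this vertex are fractional.

Put each $w$ into $Z$ independently with probability $z_w$. Then $|Z|\le Q+s$, and each coordinate of $f-\sum_{w\in Z}a_w$ has mean $\lambda$ and variance at most $s/4$. By Chebyshev's inequality, in some outcome at least $3s/4$ coordinates are within $\sqrt s$ of $\lambda$. These take at most $3\sqrt s$ values.
\end{proof}

\begin{lem}\label{Volume}
Let $(v_u)_{u\in X}$ be a finite family in a Euclidean space and let $\eta>0$.
\begin{itemize}
\item[(i)] There is $I\subseteq X$ such that each $v_i$ with $i\in I$ has distance at least $\eta$ from the span of the other vectors indexed by $I$, and each $v_u$ is within distance $\eta$ of some $\sum_{i\in I}c_iv_i$ with all $|c_i|\le1$.
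\item[(ii)] The family contains a basis of its span in which every $v_u$ has all coordinates in $[-1,1]$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
Let $\vol(I)$ be the $|I|$-dimensional volume of the parallelepiped spanned by $(v_i)_{i\in I}$, with $\vol(\emptyset)=1$. For (i), maximize $\vol(I)\eta^{-|I|}$. Removing or adding one element gives the two distance bounds. If $\sum c_iv_i$ is the orthogonal projection of $v_u$ to the span, then exchanging $i$ for $u$ multiplies the volume by at least $|c_i|$, so $|c_i|\le1$. For (ii), apply the same exchange to a basis of maximum volume.
\end{proof}

The next two lemmas give two sources of flexibility. The first is a family of columns that deviate sparsely from a space of small dimension.

\begin{lem}\label{Sparse}
Let $t\ge100$ be an integer, and suppose that the nonempty set $X\subseteq U$ is not $(s,40)$-flexible for any $s\ge t$. Let $\mathcal L\subseteq\R^X$ be spanned by at most $t$ vectors with entries in $\{0,1\}$. Suppose that for each $w$ in a set $W_0\subseteq W$ we are given $\ell_w\in\mathcal L$ such that $E_w=\{u\in X:a_w(u)\ne\ell_w(u)\}$ has size at most $t^{-12}|X|$. Then the following hold.
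\begin{itemize}
\item[(i)] For every weighting $x$ there is $Y\subseteq X$ with $|Y|\ge|X|/2$ such that the columns $w\in W_0$ with $E_w\cap Y\ne\emptyset$ have total weight at most $1/t$.
\item[(ii)] At least $|X|/4$ rows of $X$ lie in $E_w$ for fewer than $Q$ columns $w\in W_0$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
We first prove (i). Put $X_0=X$, $s_j=t^{2^j}$ and $p_j=s_j^{-12}$. For $j\ge0$, define
\begin{gather*}
H_j=\big\{u\in X_j:x(\{w\in W_j:u\in E_w\})\ge p_j^3\big\},\qquad X_{j+1}=X_j\setminus H_j,\\
W_{j+1}=\big\{w\in W_j:|E_w\cap X_{j+1}|\le p_{j+1}|X|\big\}.
\end{gather*}
Since $p_{j+1}=p_j^2$, Markov's inequality gives $x(W_j\setminus W_{j+1})\le p_j$. If $|H_j|<2|X|/s_j$ for all $j$, then $Y=\bigcap_jX_j$ works. Indeed, $E_w$ misses $Y$ for $w\in\bigcap_jW_j$, while $\sum_j2/s_j\le1/2$ and $\sum_jp_j\le1/t$.

So suppose that $|H_j|\ge2|X|/s_j$, and write $s=s_j$ and $p=p_j$. We show that $x$ makes $X$ $(s,40)$-flexible, a contradiction. Let $X'\subseteq X$ with $|X\setminus X'|\le s^{-40}|X|$, and put $H=H_j\cap X'$. Then $|H|\ge|X|/s$.

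For $u\in H$, let $x^u$ be the probability distribution proportional to $x$ on $\{w\in W_j:u\in E_w\}$. For independent uniform $u_1,\ldots,u_{s^5}\in H$,
\[
\E\sum_{i\ne i'}x^{u_i}(\{w:u_{i'}\in E_w\})\le s^{10}\cdot ps\le1/2.
\]
Fix an outcome in which the sum is at most $1/2$. The $u_i$ are then distinct, and we let $T$ be their set. Each $u\in T$ has a set $V_u$ of columns, of weight at least $p^3/2$, for which $E_w\cap T=\{u\}$. From now on restrict all vectors to $T$. Thus $a_w=\ell_w+\gamma_we_u$ with $\gamma_w\ne0$ for $w\in V_u$.

Take a matrix whose columns form a $0/1$ basis of $\mathcal L|_T$. Choose $T_0\subseteq T$, with $|T_0|\le s$, on which it restricts to a nonsingular square matrix $F$. Fewer than $s$ rows $u\in T\setminus T_0$ have a column $w\in V_u$ with $|\gamma_w|<1/s$. Otherwise, adding $s$ such rows and their columns to $F$ gives a $0/1$ matrix with determinant $\pm\det F\prod\gamma_w$. This is nonzero and has absolute value less than $s!\,s^{-s}\le1$, which is impossible.

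Discard $T_0$ and these rows. In each remaining $V_u$, keep only the columns for which $\gamma_w$ has the sign of greater weight. Then keep the rows with the more frequent sign. We obtain $T_1\subseteq T$ with $|T_1|\ge s^5/2-s$ and $x(V_u)\ge p^3/4$ for $u\in T_1$. The weighted average of the columns in $V_u$ has the form
\[
g_u=\bar\ell_u+\bar\gamma_ue_u\in[0,1]^T,\qquad \bar\ell_u\in\mathcal L|_T,\quad|\bar\gamma_u|\ge1/s,
\]
and all the $\bar\gamma_u$ have the same sign.

By Lemma \ref{Volume}(ii), there is $I\subseteq T_1$ with $|I|\le s$ such that $\bar\ell_u=\sum_{i\in I}c_{ui}\bar\ell_i$ and $|c_{ui}|\le1$ for all $u\in T_1$. The vector $h=\sum_{i\in I}g_i$ has entries in $[0,s]$. As $|T_1\setminus I|\ge2s^4$, there is an $s$-set $S\subseteq T_1\setminus I$ on which $h$ varies by at most $1/(2s^2)$. For $u\in S$, we have
\begin{equation}\label{diag}
g_u+\sum_{i\in I}(1-c_{ui})g_i=\bar\gamma_ue_u+h\quad\text{on }S.
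\end{equation}
Let $\xi$ be a test vector on $S$. Then $|\ip{\xi}{h}|\le1/(4s^2)$, and some $u\in S$ has $\xi_u\bar\gamma_u\ge1/(2s^2)$. The coefficients on the left of \eqref{diag} are nonnegative with sum at most $3s$. Hence $\ip{\xi}{g_v}\ge1/(12s^3)$ for some $v\in I\cup\{u\}$. It follows that $\kappa_x(S)\ge p^3/(48s^3)\ge s^{-40}$, which proves (i).

Suppose that (ii) fails. For each row $u$ lying in at least $Q$ sets $E_w$, let $y^u$ be uniform on the corresponding columns, and put $x=|X|^{-1}\sum_uy^u$. Every $Y\subseteq X$ with $|Y|\ge|X|/2$ contains at least $|X|/4$ such rows. So the columns with $E_w\cap Y\ne\emptyset$ have weight at least $1/4$, contrary to (i).
\end{proof}

The second source of flexibility is a weighting under which almost all pairs of rows are far apart. The last step of the proof compares a trace with a Frobenius norm, as in the rank bounds of \cite{BDWY}. Put $D=1000$.

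\begin{lem}\label{Far}
Let $r\ge100$ be an integer, let $X\subseteq U$ be nonempty, and let $A$ be $2Q|X|$-robust. Suppose that, for some weighting $x$ and every $u\in X$, at most $r^{1-D}|X|$ rows $v\in X$ satisfy $\rho_x(u,v)\le1/r$. Then $X$ is $(s,400)$-flexible for some $s\ge r$.
\end{lem}
\begin{proof}[\bf Proof]
Suppose not. The hypothesis implies $|X|\ge r^{D-1}$. Put $R=r^{10}$ and $\delta=R^{-12}$. Call a sequence of columns \emph{free} if, on $X$, each has Hamming distance more than $\delta|X|$ from the span of its predecessors. Take a maximal family of disjoint free sequences of length $R$.

Suppose that this family has fewer than $Q$ members, and let $W_0$ be the set of unused columns. A longest free sequence in $W_0$ spans a space $\mathcal L\subseteq\R^X$ of dimension less than $R$, and Lemma \ref{Sparse} applies with $t=R$. So there are $R$ rows, each in fewer than $Q$ sets $E_w$. Some nonzero $\xi$ supported on these rows is orthogonal to $\mathcal L$. Then $\ip{\xi}{a_w}\ne0$ for fewer than $2QR\le2Q|X|$ columns, contrary to (R2).

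Thus we may fix $Q$ disjoint free sequences of length $R$. Let $y$ be uniform on their union, and put $z=(x+y)/2$. By our assumption, there is $X'\subseteq X$ with $|X\setminus X'|\le r^{-400}|X|$ in which every $r$-set $S$ has $\kappa_z(S)<r^{-400}$. For $\zeta\ge0$, write $\ip{f}{f'}_\zeta=\sum_w\zeta_wf_wf'_w$, and let $\|\cdot\|_\zeta$ be the associated seminorm.

\begin{claim}\label{Level}
Let $0\le\zeta\le z$ and $1\le N\le R^{32}$. Suppose that $A\zeta$ varies by at most $1/N$ on $H\subseteq X'$. Then there are fewer than $r$ rows of $H$ such that every row of $H$ is within $\|\cdot\|_\zeta$-distance $r/\sqrt N$ of a combination of them with coefficients in $[-1,1]$.
\end{claim}
\begin{proof}
Apply Lemma \ref{Volume}(i) with $\eta=r/\sqrt N$. If the resulting set contains an $r$-set $S$, then every test vector $\xi$ on $S$ satisfies
\[
\sum_w\zeta_w|\ip{\xi}{a_w}|\ge\Big\|\sum_u\xi_ua^u\Big\|_\zeta^2\ge\frac{\eta^2}{r^2}=\frac1N,\qquad
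\Big|\sum_w\zeta_w\ip{\xi}{a_w}\Big|=|\ip{\xi}{A\zeta}|\le\frac1{2N}.
\]
This gives $\kappa_z(S)\ge1/(4N)\ge r^{-400}$, a contradiction.
\end{proof}

Divide $[0,1]$ into $r^4$ equal intervals, partition $X'$ according to the value of $Az$, and apply Claim \ref{Level} to each class. Let $I$ be the set of all the rows obtained, so that $|I|\le r^5$. Call $u,v\in X'$ \emph{far} if $\rho_x(u,v)>1/r$. For such a pair, $f=a^u-a^v$ has $\|f\|_z^2\ge1/(2r)$. There is a combination $f'$ of rows in $I$, whose coefficients have total absolute value at most $2r$, with $\|f-f'\|_z\le2/r\le\|f\|_z/2$. Hence $\ip{f}{f'}_z\ge1/(4r)$, and so
\begin{equation}\label{landmark}
|\ip{a^u-a^v}{a^i}_z|\ge1/(8r^2)\quad\text{for some }i\in I.
\end{equation}

Choose independent uniform $\beta_i\in[0,r^{-5}]$ for $i\in I$, and set $\zeta_w=\frac12z_w(1+\sum_{i\in I}\beta_ia_w(i))$. Then $z/2\le\zeta\le z$. Divide $[0,1]$ into $N=R^{32}$ equal intervals, and let $\mathcal H$ be the partition of $X'$ according to the value of $A\zeta$. Conditioning on all the variables except the $\beta_i$ given by \eqref{landmark}, we see that
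\begin{equation}\label{collide}
\text{two far rows lie in the same class of $\mathcal H$ with probability at most $32r^7/N\le r^8/N$.}
\end{equation}

Let $J$ be one of the $Q$ free sequences, and let $a^u_J\in\{0,1\}^R$ be the restriction of $a^u$ to $J$. For uniform $u\in X'$, this vector lies outside any given proper subspace with probability at least $\delta/2$. So $R$ independent samples form a nonsingular integer matrix with probability at least $(\delta/2)^R$. By the Cauchy--Binet formula, $\Sigma=\E_u\,a^u_J(a^u_J)^{\mathsf T}$ has determinant at least $(\delta/2)^R/R!\ge R^{-13.5R}$. Its eigenvalues are at most $R$, so some number $d\ge R/2$ of them are at least $R^{-28}$. Projecting to their eigenvectors and rescaling gives a linear map $\Phi:\R^R\to\R^d$ of norm at most $R^{14}$ such that the vectors $\phi_u=\Phi a^u_J$ satisfy $\E_u\,\phi_u\phi_u^{\mathsf T}=\mathrm{Id}$. In particular,
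\begin{equation}\label{white}
\E_u\|\phi_u\|^2=\E_{u,v}\ip{\phi_u}{\phi_v}^2=d\quad\text{and}\quad\|\phi_u\|^2\le R^{29}.
\end{equation}

Now choose $J$ uniformly and independently of the $\beta_i$. For $H\in\mathcal H$, let $P_H$ be the orthogonal projection onto the span of the vectors $\phi_i$, where $i$ runs over the rows given by Claim \ref{Level} for $\zeta$ and $H$. Put $M_H=|X'|^{-1}\sum_{u\in H}\phi_u\phi_u^{\mathsf T}$. We have $\zeta_w\ge1/(4QR)$ on the free sequences. So for $u\in H$, the mean over $J$ of $\|\phi_u-P_H\phi_u\|^2$ is at most $R^{28}\cdot4R\cdot r^2/N\le1$. Therefore
\[
\E\sum_H\tr(P_HM_H)\ge R/2-1\ge R/4.
\]
On the other hand, $\sum_H\|P_H\|_F^2\le Nr$, where $\|\cdot\|_F$ is the Frobenius norm. Also $\|M_H\|_F^2=|X'|^{-2}\sum_{u,v\in H}\ip{\phi_u}{\phi_v}^2$, and at most a fraction $2r^{1-D}$ of the pairs in $X'$ are not far. By the Cauchy--Schwarz inequality, \eqref{collide} and \eqref{white},
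\[
\frac{R^2}{16}\le Nr\,\E\sum_H\|M_H\|_F^2\le Nr\Big(\frac{r^8R}{N}+2r^{1-D}R^{58}\Big)\le r^9R+1.
\]
This is false for $R=r^{10}$ and $r\ge100$, which proves Lemma \ref{Far}.
\end{proof}

Fix a sufficiently large absolute integer $b$, and put $B=80b$. The next lemma finds blocks of rows that can be adjusted as units, together with subsets of them that are rarely split. Working at the largest flexible scale is in the spirit of the iterative sparsification of Nguyen, Scott and Seymour \cite{NSS}. Property (F3) is modeled on low crossing numbers \cite{ChW} and on the regularity lemma for bounded VC-dimension \cite{LS}.

\begin{lem}\label{Blocks}
Let $X\subseteq U$ with $|X|\ge2$, and let $A$ be $3Q|X|$-robust. Then there are an integer $s\ge2$, a weighting $x$, disjoint sets $X_1,\ldots,X_s\subseteq X$ (the \emph{blocks}), and for each $i$ a nonempty family $\mathcal Y_i$ of disjoint subsets of $X_i$, with the following properties.
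\begin{itemize}
\item[(F1)] No column of positive weight splits a block, and $\kappa_x(S)\ge s^{-b}/2$ whenever $S$ consists of one row from each block.
\item[(F2)] Every member of every $\mathcal Y_i$ has size $\lceil s^{-bB}|X|\rceil$.
\item[(F3)] Apart from at most $2Q|X|$ \emph{exceptional} columns, every column splits at most $s^{-B}|\mathcal Y_i|$ members of $\mathcal Y_i$ for each $i$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
Let $s$ be the largest integer for which $X$ is $(s,b)$-flexible, with $s=1$ if there is none. Call an integer \emph{large} if it is at least $100$ and exceeds $s$. Call $u\in X$ \emph{$(x,r)$-popular} if its \emph{ball} $\{v\in X:\rho_x(u,v)\le1/r\}$ has size at least $r^{-D}|X|$. We use two facts.
\begin{itemize}
\item[(a)] If $t$ is large, then every $Z\subseteq X$ with $|Z|\ge t^{40-b}|X|$ satisfies the non-flexibility hypothesis of Lemma \ref{Sparse}.
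\item[(b)] If $r$ is large and $x$ is a weighting, then all but at most $|X|/r$ rows of $X$ are $(x,r)$-popular.
\end{itemize}
Fact (a) follows from \eqref{inherit}. If (b) failed, then Lemma \ref{Far} would apply to the set of unpopular rows, and \eqref{inherit} would again contradict the choice of $s$. Whenever we apply Lemma \ref{Sparse} in this proof, $\mathcal L$ is the space of constant vectors.

\begin{claim}
We have $s\ge2$.
\end{claim}
\begin{proof}
Suppose that $s=1$. Put $\delta=100^{-12}$ and $r=12/\delta^2$. Let $\pi_x(u,v)$ be the weight of the columns with $a_w(u)=1$ and $a_w(v)=0$, so that $\kappa_x(\{u,v\})=\frac12\min\{\pi_x(u,v),\pi_x(v,u)\}$.

Let $Y,Y'\subseteq X$ be disjoint sets of size at least $r^{-D}|X|$. As $b$ is sufficiently large, (a) lets us apply Lemma \ref{Sparse}(ii) to them with $t=100$. So there is $u\in Y$ such that fewer than $Q$ columns have $a_w(u)=1$ and at most $\delta|Y|$ ones on $Y$. Likewise, there is $v\in Y'$ such that fewer than $Q$ columns have $a_w(v)=0$ and at most $\delta|Y'|$ zeros on $Y'$. By (R1), at least $Q$ columns have more than $\delta|Y|$ ones on $Y$ and more than $\delta|Y'|$ zeros on $Y'$. Hence there is a weighting $x$ for which $\pi_x$ has mean at least $\delta^2$ on $Y\times Y'$.

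Apply this to a balanced bipartition of $X$, obtaining $x_1$. By (b), at most a fraction $3/r$ of the pairs contain a row that is not $(x_1,r)$-popular. So two popular rows satisfy $\pi_{x_1}(u,v)\ge3\delta^2/4$. Their balls $Z,Z'$ satisfy $\pi_{x_1}\ge\delta^2/2$ throughout $Z\times Z'$, and in particular they are disjoint. A second application gives $x_2$ such that $\pi_{x_2}$ has mean at least $\delta^2$ on $Z'\times Z$. After any $2^{-b}|X|$ rows are deleted, some pair in $Z'\times Z$ with $\pi_{x_2}\ge\delta^2/2$ survives. On this pair $(x_1+x_2)/2$ has reach at least $\delta^2/8\ge2^{-b}$. So $X$ is $(2,b)$-flexible, a contradiction.
\end{proof}

Put $t=s^B$, and let $x$ witness that $X$ is $(s,b)$-flexible. By (b), there are $(x,t^{14})$-popular rows $u_1,\ldots,u_s$ on which $x$ has reach at least $s^{-b}$. Let $Z_i$ be the ball of $u_i$. By Markov's inequality, the columns differing from the constant $a_w(u_i)$ on more than $t^{-12}|Z_i|$ rows of $Z_i$ have weight at most $t^{-2}$. By (a) and Lemma \ref{Sparse}(i), there is $X_i\subseteq Z_i$ with $|X_i|\ge t^{-14D}|X|/2$ such that the columns not identically equal to $a_w(u_i)$ on $X_i$ have weight at most $2/t$. Set the weights of these columns to zero, for all $i$. The reach on $\{u_1,\ldots,u_s\}$ drops by at most $2s/t\le s^{-b}/2$. It stays positive, so the $u_i$ are distinct on the support of $x$. Thus the $X_i$ are disjoint, and (F1) holds.

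Fix $i$, and now put $r=t^{20D}$. Regard columns and partitions of $X_i$ as functions of a uniformly random row of $X_i$, and let $\Ent$ denote entropy in bits. For a partition $\mathcal P$, let $p_w$ be the probability that $a_w$ differs from its majority value on the cell of that row. The usual bounds on the binary entropy function and concavity give $p_w\le\Ent(a_w\mid\mathcal P)\le2\sqrt{p_w}$.

\begin{claim}\label{Partition}
There is a partition $\mathcal P$ of $X_i$ into at most $r^D+1$ cells such that fewer than $Q$ columns have $\Ent(a_w\mid\mathcal P)>t^{-14}$.
\end{claim}
\begin{proof}
Given a weighting $y$, take a maximal set of $(y,r)$-popular rows at mutual $\rho_y$-distance more than $2/r$. Their balls are disjoint, so there are at most $r^D$ of them. Assign each popular row of $X_i$ to one of them within distance $2/r$, and put the unpopular rows in one more cell. By (b), this partition $\mathcal P(y)$ has $\sum_wy_wp_w\le2/r+2t^{-6D}$. Hence
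\begin{equation}\label{entropy}
\sum_wy_w\Ent(a_w\mid\mathcal P(y))\le t^{-100}.
\end{equation}

Suppose that the claim fails. Put $n=t^{20}$, and let $\mathcal P_0$ be the trivial partition. For $j\in[n]$, let $y_j$ be uniform on $Q$ columns with $\Ent(a_w\mid\mathcal P_{j-1})>t^{-14}$, and let $\mathcal P_j=\mathcal P((y_1+\cdots+y_j)/n)$. Choose a column $f_j$ according to $y_j$ for each $j$. By \eqref{entropy}, $\E\,\Ent(f_1,\ldots,f_j\mid\mathcal P_j)\le t^{-80}$, where the expectation is over these choices. Therefore
\[
\E\,\Ent(f_j\mid f_1,\ldots,f_{j-1})\ge\E\,\Ent(f_j\mid\mathcal P_{j-1})-\E\,\Ent(f_1,\ldots,f_{j-1}\mid\mathcal P_{j-1})\ge t^{-14}-t^{-80}.
\]
Summing gives $t^6-1\le\E\,\Ent(f_1,\ldots,f_n)\le\Ent(\mathcal P_n)+1\le20D^2\log_2t+2$, which is false for $t\ge100$.
\end{proof}

Cut the cells of this partition into pieces of size $q=\lceil|X_i|/(2r^D+2)\rceil$, discarding at most $q-1$ rows from each cell. The pieces cover at least half of $X_i$, and $q\ge t^{40-b}|X|$. Say that a column is \emph{nearly constant} on a piece if it differs from a constant on at most $t^{-12}q$ of its rows. By Claim \ref{Partition} and Markov's inequality, all but fewer than $Q$ columns are nearly constant on all but a fraction $2t^{-2}\le1/t$ of the pieces.

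By (a) and Lemma \ref{Sparse}(ii), each piece contains a set $Y$ of size $\lceil t^{-b}|X|\rceil$ that is split by at most $Q|Y|$ of the columns nearly constant on that piece. Let $\mathcal Y_i$ consist of these sets. Then (F2) holds, and (F3) holds with at most $Qs+Q|X|\le2Q|X|$ exceptions. This proves Lemma \ref{Blocks}.
\end{proof}

We now iterate Lemma \ref{Blocks} to obtain our main lemma.

\begin{lem}\label{Key}
Put $c=1/(11bB)$ and $K=2B$. If $|U|=m\ge2$ and $A$ is $4Qm^2$-robust, then there are a weighting $x$ and a set $S\subseteq U$ such that $|S|\ge m^c$ and $\kappa_x(S)\ge m^{-K}$.
\end{lem}
\begin{proof}[\bf Proof]
We build a rooted tree whose nodes $\nu$ are subsets of $U$, each with a label $T(\nu)$. The root is $U$, with $T(U)=1$, and the singleton nodes are the leaves. Repeatedly choose an unprocessed node $\nu$ with $|\nu|\ge2$ and least label, and apply Lemma \ref{Blocks} to it, using only the columns not yet discarded. Denote the resulting integer and weighting by $s_\nu$ and $x_\nu$. The children of $\nu$ are the members of the families $\mathcal Y_i$, and they receive the label $s_\nu T(\nu)$. Then discard the exceptional columns.

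The children of $\nu$ are disjoint and of equal size, and there are at least $s_\nu\ge2$ of them. So there are fewer than $m$ internal nodes, at most $2Qm^2$ columns are discarded, and the matrix stays $3Qm$-robust. Also $mT(\nu)^{-bB}\le|\nu|\le m/T(\nu)$ by (F2). Thus all labels are at most $m$, and leaves have labels at least $m^{1/(bB)}$. By the order of processing, a column in the support of $x_\nu$ is not exceptional at any node of smaller label.

Next we select a random subtree, starting with the root. Each selected internal node is independently declared \emph{full} with probability $0.9$, and \emph{thin} otherwise. At a full node, select an independent uniform member of each $\mathcal Y_i$. At a thin node, do this for just one uniformly chosen $i$.

For selected internal nodes $\alpha\supsetneq\nu$, put $\lambda(\alpha,\nu)=T(\nu)/T(\alpha)$. Let $\mathcal N(\alpha,\nu)$ be the set of selected nodes that lie in a block of $\alpha$ not containing $\nu$ and have label at least $\sqrt{T(\alpha)T(\nu)}$. Call a selected leaf \emph{good} if all internal nodes $\alpha\supsetneq\nu$ containing it satisfy the following:
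\begin{itemize}
\item[(G1)] the columns splitting a member of $\mathcal N(\alpha,\nu)$ have $x_\nu$-weight at most $\lambda(\alpha,\nu)^{-B/4}$;
\item[(G2)] if $\alpha$ and $\nu$ are both full, then $\lambda(\alpha,\nu)\ge s_\nu^{1/10}$.
\end{itemize}

\begin{claim}\label{Many}
The expected number of good leaves is at least $m^c$.
\end{claim}
\begin{proof}
Let $w$ be in the support of $x_\nu$, and let $0<\tau\le T(\nu)$. Given that a node $\mu$ is selected, the probability that $w$ splits a selected node contained in $\mu$ with label at least $\tau$ is at most
\begin{equation}\label{decay}
(T(\mu)/\tau)^{B-1}.
\end{equation}
This is trivial if $\mu$ is a leaf or $T(\mu)\ge\tau$. Otherwise $w$ is not exceptional at $\mu$. So, whether $\mu$ is full or thin, the expected number of its selected children split by $w$ is at most $s_\mu^{1-B}$. Only such children can contain a split node, and \eqref{decay} follows by induction from the leaves.

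Fix a leaf $u$, and divide the internal nodes containing it into groups as follows. The smallest ungrouped node $\nu$ becomes a \emph{leader}. Its group also contains the longest run of consecutive ancestors $\mu$, starting at its parent, for which $\prod s_\mu\le s_\nu^{1/10}$; this run may be empty. Let $\mathcal E_u$ be the event that $u$ is selected, the leaders are full, and the other internal nodes containing $u$ are thin. This event implies (G2), by the maximality of the runs. Let $p(u)$ be the probability that $u$ would be selected if all nodes were thin. Then $\sum_up(u)=1$, and $\Pr(\mathcal E_u)$ equals $p(u)$ times a factor $0.9s_\nu$ for each leader $\nu$ and a factor $0.1$ for each other internal node containing $u$.

Condition on $\mathcal E_u$. For thin $\alpha$, condition (G1) is trivial. For full $\alpha$, it depends only on the choices within the blocks of $\alpha$ not containing $u$. These choices keep their distribution and are independent for different $\alpha$. The proof of \eqref{decay} shows that a column in the support of $x_\nu$ splits a member of $\mathcal N(\alpha,\nu)$ with probability at most $\lambda(\alpha,\nu)^{-(B-1)/2}$. By Markov's inequality, (G1) fails for this pair with probability at most $\lambda(\alpha,\nu)^{-5}$. Labels at least double at each step, so for a given $\alpha$ it holds for all $\nu$ with probability at least $1-\sum_{j\ge1}2^{-5j}\ge0.9$.

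Now $0.81s\ge s^{1/2}$ and $0.1\ge s^{-4}$ for $s\ge2$. Hence $u$ is good with probability at least
\[
p(u)\prod_{\text{leaders }\nu}s_\nu^{1/2-4/10}\ge p(u)\,T(u)^{1/11}\ge p(u)\,m^c,
\]
where we used $T(u)\le\prod_{\text{leaders }\nu}s_\nu^{11/10}$. Summing over $u$ proves the claim.
\end{proof}

Fix an outcome in which the set $S$ of rows forming good leaves has size at least $m^c$. In particular, $|S|\ge2$.

\begin{claim}\label{Reach}
For every test vector $\xi$ on $S$, some internal node $\nu$ satisfies
\[
\sum_w(x_\nu)_w\ip{\xi}{a_w}_+\ge m^{-b-B-1}/8.
\]
\end{claim}
\begin{proof}
For a selected internal node $\mu$, let $M(\mu)$ be the sum of $|\xi(\mu')|$ over its children $\mu'$. Choose $\nu$ to maximize $M(\nu)T(\nu)^{-B}$, and write $M=M(\nu)$ and $s=s_\nu$. Some coordinate of $\xi$ has absolute value at least $1/m$, so $M\ge m^{-B-1}$. We have $|\xi(\nu)|\le2^{-B}M$, by comparison with the parent of $\nu$, or because $\xi(U)=0$ if $\nu$ is the root. Therefore two children of $\nu$ meet $S$. So $\nu$ is full and contains a good leaf.

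For each full proper ancestor $\alpha$ of $\nu$, put $\lambda_\alpha=\lambda(\alpha,\nu)$, and let $S_\alpha$ be the part of $S$ in the blocks of $\alpha$ not containing $\nu$. These sets partition $S\setminus\nu$. By (G2) and the doubling of labels,
\begin{equation}\label{eps}
\sum_\alpha\lambda_\alpha^{-B/4}\le\varepsilon,\qquad\text{where }\varepsilon=2s^{-B/40}=2s^{-2b}.
\end{equation}

Cover $S_\alpha$ by the maximal selected nodes in those blocks that are leaves or members of $\mathcal N(\alpha,\nu)$. The parent $\mu$ of any such node has $T(\mu)<T(\alpha)\sqrt{\lambda_\alpha}=T(\nu)/\sqrt{\lambda_\alpha}$, and hence $M(\mu)\le\lambda_\alpha^{-B/2}M$. There are at most $2\lambda_\alpha$ such parents. Indeed, the sum of $(T(\alpha)/T(\mu))^2$ over all selected $\mu\subseteq\alpha$ is at most $2$, as each generation contributes at most half as much as the previous one. Consequently, every $0/1$ vector $a$ that is constant on each member of $\mathcal N(\alpha,\nu)$ satisfies
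\begin{equation}\label{outside}
\Big|\sum_{u\in S_\alpha}\xi_ua(u)\Big|\le2\lambda_\alpha^{1-B/2}M\le\lambda_\alpha^{-B/4}M.
\end{equation}
Taking $a=\one$ and using \eqref{eps} gives $|\xi(\nu)|\le\varepsilon M$.

Choose a row $u_i$ in each block $X_i$ of $\nu$. The vector $\sum_i\xi(X_i)e_{u_i}$ has $\ell_1$-norm $M$. Change one of its coordinates $u_i$ by at most $\varepsilon M$ to get a vector $\xi'$ with sum zero, so that $M/2\le\|\xi'\|_1\le2M$. No column in the support of $x_\nu$ splits a block of $\nu$. Hence, by (G1), \eqref{eps} and \eqref{outside}, we have $\ip{\xi}{a_w}\ge\ip{\xi'}{a_w}-2\varepsilon M$ outside a set of columns of $x_\nu$-weight at most $\varepsilon$. Now (F1) gives
\[
\sum_w(x_\nu)_w\ip{\xi}{a_w}_+\ge\sum_w(x_\nu)_w\ip{\xi'}{a_w}_+-4\varepsilon M\ge\Big(\frac{s^{-b}}4-4\varepsilon\Big)M\ge\frac{s^{-b}M}8.
\]
The claim follows since $s\le m$.
\end{proof}

Finally, $x=m^{-1}\sum_\nu x_\nu$, summed over all internal nodes, is a weighting. By Claim \ref{Reach}, $\kappa_x(S)\ge m^{-b-B-2}/8\ge m^{-K}$. This proves Lemma \ref{Key}.
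\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Induced}}
Let $k\ge2$, let $c$ and $K$ be as in Lemma \ref{Key}, and put $m=\lceil(16k^2)^{1/c}\rceil$. A set $S$ given by Lemma \ref{Key} for a matrix with $m$ rows then has $\sqrt{|S|}/4\ge k$. We start with Theorem \ref{Induced}, since the proof of Theorem \ref{Main} uses it.

\begin{proof}[\bf Proof of Theorem \ref{Induced}]
Put $Q=m^{K+1}$, $M=2km$ and $L=4Qm^2+m$. Let $G$ be a graph on a set $V$ of $n\ge24M^3L$ vertices, and let $a^u$ be the row of $u$ in its adjacency matrix. Since $24M^3L=k^{O(1)}$, it suffices to find an induced subgraph with $k$ equal degrees. Suppose that there is none.

\begin{claim}\label{Rank}
For every subspace of $\R^V$ of dimension less than $M$, fewer than $n/(4M)$ vertices $u$ have $a^u$ at Hamming distance less than $L$ from it.
\end{claim}
\begin{proof}
Suppose otherwise, and for each such $u$ choose a vector $\ell^u$ of the subspace at Hamming distance less than $L$ from $a^u$. Join two of these vertices $u\ne v$ if $a^u(v)\ne\ell^u(v)$ or $a^v(u)\ne\ell^v(u)$. This auxiliary graph has average degree at most $2L-2$, so it has an independent set $Y$ with $|Y|\ge n/(8ML)\ge3M^2$.

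The matrix $F=(\ell^u(v))_{u,v\in Y}$ has rank less than $M$ and agrees with the adjacency matrix of $G[Y]$ off the diagonal. The entrywise product of $F$ and $F-\one\one^{\mathsf T}$ is diagonal and has rank at most $M^2$. So, after deleting at most $M^2$ vertices, we may assume that $F$ is a $0/1$ matrix.

Choose a prime $p$ with $4k\le p\le8k\le M$. By Lemma \ref{Olson}, deleting at most $M^2$ further vertices makes all row sums of $F$ divisible by $p$. The remaining induced subgraph has $n'\ge p$ vertices, and all its degrees are $0$ or $-1$ modulo $p$. They take at most $2\lceil n'/p\rceil\le n'/k$ values, so one of them occurs $k$ times, a contradiction.
\end{proof}

Choose $u_1,\ldots,u_M\in V$ independently and uniformly. By Claim \ref{Rank}, with probability at least $3/4$ each row $a^{u_j}$ has Hamming distance at least $L$ from the span of its predecessors. In that case the $u_j$ are distinct, and every nontrivial combination of their rows has at least $L$ nonzero entries. With probability at least $1-M^3L/n\ge3/4$, there are no distinct $i,j,l$ with $u_l\in N(u_i)\setminus N[u_j]$ and $|N(u_i)\setminus N[u_j]|<L$. Fix a set $U_0=\{u_1,\ldots,u_M\}$ with both properties.

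For $u,v\in U_0$, write $u\preceq v$ if $N(u)\cap U_0\subseteq N[v]$. This is the vicinal preorder of $G[U_0]$, familiar from the theory of threshold graphs \cite{MP}. Suppose that there is a chain $v_1\preceq\cdots\preceq v_{2k}$ of distinct vertices. If $v_iv_j$ is an edge with $i<j\le k$, then for $k<i'<j'$ we get first $v_jv_{i'}\in E(G)$ and then $v_{i'}v_{j'}\in E(G)$. So the first half of the chain is independent or the second half is a clique, a contradiction. Hence $U_0$ contains an antichain $U$ of size $m$.

By the choice of $U_0$, we have $|N(u)\setminus N[v]|\ge L$ for all distinct $u,v\in U$. Therefore the adjacency matrix with rows $U$ and columns $V\setminus U$ is $4Qm^2$-robust. Lemma \ref{Key} gives $S\subseteq U$ and $x$ with $Q\kappa_x(S)\ge m$. Apply Lemma \ref{Round} with $f(u)=-d_S(u)$. We obtain $Z\subseteq V\setminus U$ such that $k$ vertices of $S$ have equal degree in $G[S\cup Z]$. This contradiction proves Theorem \ref{Induced}.
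\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
For the upper bound, put $M=(m+1)(g(k)+1)$, $Q=4Mm^K$ and $L=8Qm^2+3M$. All three are $k^{O(1)}$ by Theorem \ref{Induced}. It suffices to consider graphs $G$ with $n\ge2M$ vertices. The possible degrees are covered by at most $n/M$ intervals of $2M$ integers. So there is a set $U$ of $M$ vertices whose degrees differ by less than $2M$. Put $W=V(G)\setminus U$. Then $d_W$ varies by at most $3M$ on $U$. In the adjacency matrix with rows $U$ and columns $W$, take a maximal sequence of rows, each at Hamming distance at least $L$ from the span of its predecessors.

Suppose first that this sequence has at least $m$ terms. Every nontrivial combination of the first $m$ rows has at least $L$ nonzero entries. In particular, any two of these rows differ in at least $L$ places, while their sums differ by at most $3M$. So these $m$ rows form a $4Qm^2$-robust matrix. Lemma \ref{Key} gives $S$ and $x$ with $Q\kappa_x(S)\ge4M$. Apply Lemma \ref{Round} with $f(u)=d_W(u)+d_S(u)$, obtaining $Z\subseteq W$. Deleting $(U\setminus S)\cup Z$, which has at most $M+Q+m$ vertices, leaves $k$ equal degrees.

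Suppose next that the sequence has fewer than $m$ terms. Every row is then at Hamming distance less than $L$ from its span. So deleting at most $ML$ vertices of $W$ reduces the rank to at most $m-1$. Choose a prime $p$ between $ML+3M$ and $2(ML+3M)$. By Lemma \ref{Olson}, deleting at most $(m-1)p$ more vertices leaves $W'\subseteq W$ such that $p$ divides $d_{W'}(u)$ for all $u\in U$. These numbers differ by at most $3M+ML+(m-1)p\le mp$, so they take at most $m+1$ values. Hence $d_{W'}$ is constant on a set of more than $g(k)$ vertices of $U$. This set contains a set $U'$ with $\rep(G[U'])\ge k$. Then $\rep(G[U'\cup W'])\ge k$, and we have deleted at most $M+ML+mp$ vertices. Thus $C(k)\le k^{O(1)}$.

For the lower bound, let $k$ be large, and put $r=\lfloor k/(10\ln k)\rfloor$ and $\ell=\lfloor k/50\rfloor$. Take disjoint sets $V_{i,j}$ of size $\ell$ for $i\in\mathbb Z_3$ and $j\in[r]$, and let $V_i=\bigcup_jV_{i,j}$. Write $j(u)=j$ if $u\in V_{i,j}$. Independently for each vertex $u$, choose a uniform ordering of $[r]$ and a uniform length in $[r]$, and let $P_u$ be the initial segment of that length. Join each $u\in V_i$ to all of $V_{i+1,j}$ for every $j\in P_u$.

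\begin{claim}\label{Lower}
The sets $P_u$ can be chosen so that the following holds. For every $i\in\mathbb Z_3$, every $y\in\{0,\ldots,\ell\}^r$ with at most $r/2$ zero entries, and every $\tau\in\mathbb Z^r$, fewer than $k/3$ vertices $u\in V_i$ satisfy $y(P_u)=\tau_{j(u)}$.
\end{claim}
\begin{proof}
We may assume that $\tau\in\{0,\ldots,r\ell\}^r$. Fix $i,y,\tau$ and $u\in V_i$, and condition on the relative order of the nonzero entries of $y$ in the ordering chosen for $u$. The number of initial segments with sum $\tau_{j(u)}$ is at most one plus the number of zero entries falling in one specified gap of this order. Its mean is at most $2$, so $y(P_u)=\tau_{j(u)}$ with probability at most $2/r$. The expected number of such $u\in V_i$ is thus at most $2\ell\le k/25$. By the Chernoff bound, there are at least $k/3$ of them with probability at most $(3e/25)^{k/3}\le e^{-k/3}$. There are at most $3k^{3r}\le3e^{0.3k}$ choices of $(i,y,\tau)$, so a union bound proves the claim.
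\end{proof}

Delete any set of at most $r\ell/2$ vertices from the graph given by Claim \ref{Lower}. Fix $i$, and let $y_j$ be the number of surviving vertices of $V_{i+1,j}$. At most $r/2$ of these numbers vanish. A surviving vertex $u\in V_i$ has degree $y(P_u)+z_{j(u)}$, where $z_j$ counts the surviving $v\in V_{i-1}$ with $j\in P_v$. So each degree occurs fewer than $k/3$ times in each $V_i$, and fewer than $k$ times in all. Since more than $k$ vertices survive, $C(k)>r\ell/2=\Omega(k^2/\log k)$. This proves Theorem \ref{Main}.
\end{proof}

\section{Concluding remarks}
We have shown that $C(k)$ and $g(k)$ are both $k^{\Theta(1)}$. The exponent in our upper bound is very large, and we have not tried to optimize it. The true exponent remains undetermined.

\begin{prob}
Is $C(k)=k^{2+o(1)}$?
\end{prob}

One may also require the repeated degree to be the maximum degree. Caro and Yuster \cite{CY10} conjectured that $O_k(\sqrt n)$ deletions suffice for this in a large $n$-vertex graph. After an approximate version by Gir\~ao and Popielarz \cite{GP}, the conjecture was proved by Liu and Zeng \cite{LZ2}. Our argument does not control the degrees outside the set $S$ of Lemma \ref{Key}. So it does not decide whether the constant in their theorem can be taken polynomial in $k$, or whether every graph on $n$ vertices has an induced subgraph with $n^{\Omega(1)}$ vertices of maximum degree (see \cite{CY20}). The latter statement lies between Theorem \ref{Induced} and a polynomial bound for regular induced subgraphs.

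\end{document}
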